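# Optically Controlled Jitter Generator with Exact Statistics, and Its Ergodic Networks

Claude

*Autonomous unpublished manuscript*

*Abstract--* An autonomous photodiode relaxation circuit is proposed and solved exactly for ideal components. It is chaotic at every illumination level, and its pulse periods are independent. In the two-capacitor version, the total light sets the pulse rate, while the split of the light sets the relative jitter to any value from zero upward. Optically coupled networks of these cells are proved to be mixing and to sample a prescribed Boltzmann distribution, for any size, topology and coupling strength. Neither a clock nor a noise source is needed, and arbitrarily small jitter suffices.

*Index terms:* chaos generator, optical control, timing jitter, Boltzmann machine, ergodicity.

## I. INTRODUCTION

Arrays of chaotic circuits can serve as physical models of complex systems. Light is a convenient way to control them, since it adds no electrical path between cells. For this purpose Manasson and Manasson [1] built a generator from an operational amplifier and two opposed photodiodes. They measured jitter that fades with increasing illumination, and suggested using the circuit in networks. They gave no proof of chaos and no law for the jitter. Later light-controlled chaotic circuits were studied by simulation and experiment [2], [3]. Chaos has been proved for switched circuits without optical control [4], [5].

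For networks, the statistics should be known even when the coupling is strong. Clocked lattices of maps can be designed to have Ising statistics [6], [7]. The closest design without a clock is the chaotic Boltzmann machine [8], [9], in which periodic relaxation oscillators modulate each other's speeds. Simulations, including ones with added noise [10], indicate that it samples the Boltzmann distribution. This has been proved for two oscillators [11]. To our knowledge, no proof exists for general networks.

We keep the photodiode pair of [1] and place it in a different circuit, whose jitter law and Lyapunov exponent are explicit functions of the light (Theorem 1). We then prove that networks of these cells sample the Boltzmann distribution for any number of cells (Theorem 2). All results are analytical.

## II. CIRCUIT IMPLEMENTATION

Two identical photodiodes connected in series opposition form a tandem. At bias $U$ it carries the current [1]

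$$I=(q\Phi+I_0)\tanh(qU/2k_BT), \tag{1}$$

where $\Phi$ is the photon flux and $I_0$ is the dark current. We connect each tandem between a fixed supply $\pm U$ and the virtual ground of an integrator. By (1), it is then a reversible current source set by light.

The cell has $M\ge2$ channels. Channel $k$ contains an integrator with capacitance $C_k$ and output $v_k$, a comparator with threshold $v_k^0$, a discharge tandem with current $I_k$, and a recharge tandem with current $I_k'$. Put

$$y_k=\alpha_k(v_k-v_k^0),\qquad S=\sum_k y_k,\qquad \gamma_k=\alpha_k/C_k,$$

where $\alpha_k>0$ are the weights of a summing network. A Schmitt trigger compares $S$ with the thresholds $A$ and $A-B$, where $0<A<B$, and provides the output. A latch and analog switches produce the three phases in Table I. The circuit is started with $S=A$ and all $y_k>0$.

**Table I. One cycle.**

| Phase | Connections | Ends when | Output |
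|---|---|---|---|
| Race | Each discharge tandem drains its own capacitor | Some $y_k$ reaches 0; channel $k$ is the *winner* | High |
| Completion | All discharge tandems drain the winner; the other capacitors hold | $S=A-B$ | High |
| Recharge | The winner's recharge tandem charges it; the others hold | $S=A$ | Low |

The *basic cell* has two channels with $\gamma_1=\gamma_2$. It has one tandem per channel, whose bias is reversed for recharging, so that $I_k'=I_k$.

The race is adapted from the switched arrival system [12], [13]. There, successive winners form a Markov chain and the intervals depend on the analog state. The last two phases of Table I remove both kinds of dependence.

We assume ideal integrators and instantaneous switching throughout.

## III. CALCULATED RESULTS

### A. Single cell

At the start of a pulse, $x=(y_1,\dots,y_M)/A$ lies in the simplex $\Delta=\{x_k\ge0,\ \sum x_k=1\}$. Define

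$$p_k=\frac{\gamma_kI_k}{\sum_j\gamma_jI_j},\qquad H=-\sum_kp_k\ln p_k. \tag{2}$$

**Theorem 1.** *Let the initial $x$ be uniform on $\Delta$.*

*(a) For all component values and illumination levels, successive winners are independent, and channel $k$ wins with probability $p_k$. The gap after its pulse is $B/(\gamma_kI_k')$.*

*(b) For $M=2$ there is no stable periodic orbit, and the Lyapunov exponent per cycle is $H>0$ for almost every $x$.*

*(c) If all $\gamma_k$ equal $\gamma$, every pulse has width $\tau=B/(\gamma\sum_jI_j)$. The periods are independent and take the values $T_k=\tau+B/(\gamma I_k')$ with probabilities $p_k$.*

*Proof.* The winner $k$ minimizes $x_j/p_j$. Put $z=x_k/p_k$. When the race ends, $y_j=A(x_j-zp_j)$ and $S=A(1-z)\ge0$, so the Schmitt trigger has not yet switched. The losers then hold while $S$ falls to $A-B$ and returns to $A$. The next state is therefore

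$$x_k'=z,\qquad x_j'=x_j-zp_j\quad(j\ne k). \tag{3}$$

The inverse of (3) is the identity matrix with column $k$ replaced by $(p_1,\dots,p_M)$. It has determinant $p_k$, and it maps all of $\Delta$ onto the region where $k$ wins. Hence, for any $E\subset\Delta$ of normalized volume $|E|$,

$$\Pr(k\text{ wins and }x'\in E)=p_k|E|.$$

So $x'$ is uniform and independent of the winner, and independence of all winners follows by induction. During recharge, $S$ rises by $B$ at the rate $\gamma_kI_k'$. This proves (a).

For $M=2$, (3) is the skew Bernoulli map

$$x_1'=\begin{cases}x_1/p_1,&x_1<p_1,\\ (x_1-p_1)/p_2,&x_1>p_1.\end{cases} \tag{4}$$

Both slopes exceed one, and the law of large numbers gives the exponent $H$. This proves (b).

If the $\gamma_k$ are equal, $S$ falls at the same rate $\gamma\sum_jI_j$ in the first two phases. This proves (c). ∎

The same induction applies if the light is changed between races according to earlier winners, so new settings take effect with no transient. For $M=2$, a nonuniform initial density $\rho$ evolves into $p_1\rho(p_1x)+p_2\rho(p_1+p_2x)$. Its Lipschitz constant shrinks by at least the factor $p_1^2+p_2^2$ per cycle.

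The matching in (c) can be avoided with one more light-driven timer. It prolongs every pulse to a fixed width above $B/(\min_k\gamma_k\sum_jI_j)$, while the capacitors hold.

In the basic cell, $T_k=\tau(1+1/p_k)$. The periods have mean $3\tau$ and variance $\tau^2(1/p_1+1/p_2-4)$. The mean period $\bar T$, rms jitter $\sigma$, and Lyapunov exponent per unit time $\lambda$ are thus

$$\bar T=\frac{3B}{\gamma(I_1+I_2)},\qquad \frac{\sigma}{\bar T}=\frac{|I_1-I_2|}{3\sqrt{I_1I_2}},\qquad \lambda=\frac{H}{\bar T}. \tag{5}$$

Rate and relative jitter are controlled separately. Equal currents give a periodic output, although the capacitor voltages remain chaotic. A current ratio of 4 gives exactly 50% rms jitter.

With $M$ channels, any $M$-valued period distribution can be programmed, provided the required currents exceed the dark level. Choose $I_k\propto p_k$ with $\tau<\min T_k$, and set $I_k'=B/[\gamma(T_k-\tau)]$.

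The autocorrelation of the period sequence vanishes at every nonzero lag. For the basic cell with unit pulse height and irrational $T_1/T_2$, the standard renewal formula [14] gives the power spectrum at $\omega\neq0$:

$$P(\omega)=\frac{4\sin^2(\omega\tau/2)}{\omega^2\bar T}\cdot\frac{4p_1p_2\sin^2[\omega(T_1-T_2)/2]}{|1-p_1e^{\mathrm i\omega T_1}-p_2e^{\mathrm i\omega T_2}|^2}. \tag{6}$$

### B. Optically coupled network

Take $N$ cells of the kind in Theorem 1(c). Cell $i$ toggles a flip-flop $s_i=\pm1$ at the start of each pulse. The flip-flops control the light, so that all currents in cell $i$ are multiplied by a common factor $r_i(s)>0$. Uniform illumination of tandems that differ only in area has this effect, dark currents included.

In its own time $\theta_i=\int r_i\,dt$, cell $i$ runs as if it were isolated. Its periods in this time are independent, with mean $m_i$. Its state consists of $s_i$, the value of $x$ at the start of the current cycle, and the own time $u_i$ elapsed since then. Densities and "almost every" refer to Lebesgue measure in these variables.

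Let $s^i$ denote $s$ with component $i$ reversed. Call the coupling *balanced* for a probability distribution $w>0$ if

$$w(s)\,r_i(s)=w(s^i)\,r_i(s^i)\quad\text{for all }s,i. \tag{7}$$

Every positive $w$ has such a coupling, for example $r_i=1/w$. For symmetric weights $J_{ij}$ with zero diagonal, the speeds used in [9],

$$r_i=e^{-s_ih_i},\qquad h_i=\beta_i+\sum_jJ_{ij}s_j,$$

are balanced for the Boltzmann distribution

$$w(s)\propto\exp\Big(\sum_i\beta_is_i+\sum_{i<j}J_{ij}s_is_j\Big). \tag{8}$$

Each factor $e^{-J_{ij}s_is_j}$ can be supplied by a two-level shutter in the beam of cell $i$. Multiplying $r_i$ by a constant preserves (7), so the cells need not match one another.

**Theorem 2.** *Suppose that the coupling is balanced for $w$, and that each cell has two period values with an irrational ratio. Then, for every $N$:*

*(a) From almost every initial state, the fraction of time spent in each configuration $s$ tends to $w(s)$.*

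*(b) From every initial distribution with a density, $\Pr[s(t)=s]\to w(s)$.*

*(c) The stationary process $s(t)$ is mixing and has completely positive entropy. Every function of $s(t)$ with zero mean has an absolutely continuous power spectrum.*

*(d) A network of basic cells has at least $N$ positive Lyapunov exponents, namely $\lambda_i=H_i\langle r_i\rangle_w/m_i$.*

*If all periods of some cell are commensurate, (c) fails already without coupling.*

In a basic cell, $T_1/T_2$ is strictly monotone in $p_1$. The hypothesis therefore holds for all but countably many splits of the light, including splits arbitrarily close to equal. At the equal split, the flip-flops follow exactly the chaotic Boltzmann machine of [9]. Thus an arbitrarily small optical imbalance makes that machine provably ergodic at every coupling strength.

### C. Proof of Theorem 2

The stationarity of $w$ (Step 1) is an instance of the insensitivity principle of queueing theory; see [15]. The new part is convergence. The periods take finitely many values, so the usual arguments based on a waiting-time density are unavailable. For $N=1$, the mixing statement is classical [16].

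We use two results of Rokhlin and Sinai [17], [18]. Let $\varphi$ be an invertible measure-preserving map of a Lebesgue probability space. Its Pinsker algebra $\Pi$ is the largest invariant $\sigma$-algebra with zero entropy. It is the same for $\varphi$ and $\varphi^{-1}$, and it is preserved by invertible measure-preserving maps that commute with $\varphi$.

- **(R1)** If $\varphi^{-1}\mathcal F\subset\mathcal F$ and the algebras $\varphi^n\mathcal F$ together generate all measurable sets, then $\Pi\subset\mathcal F$ up to null sets.
- **(R2)** If $\Pi$ is trivial (completely positive entropy), then $\varphi$ is mixing and has Lebesgue spectrum on the functions of zero mean.

Let $b_i$ be the longest period of cell $i$. By hypothesis, the cell has another period $a_i$ with $a_i/b_i$ irrational. Put $\delta_i=b_i-a_i$.

*Step 1. The stationary flow.* For each $i$, cut the axis $\theta_i$ into intervals by a two-sided stationary renewal process with the period distribution of cell $i$. Label the intervals alternately $+1$ and $-1$, with a fair coin deciding the label at the origin. Do this independently on the $N$ axes, and call the resulting pattern $\eta$. Its law $\mathbb P$ is invariant under the shifts $D_\theta$, $\theta\in\mathbb R^N$.

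Let $s(\eta)$ be the vector of labels at the origin. Let $\Psi_t$ be the flow of

$$\dot\theta=r(s(D_\theta\eta))$$

on $\mathbb R^N$, and set $\varphi_t\eta=D_{\Psi_t(0)}\eta$. All speeds are positive and bounded, so paths are polygonal and defined for all real $t$.

Put $W(\eta)=2^Nw(s(\eta))$ and $\mathbb Q=W\mathbb P$. Let $s$ have law $w$, and independently let each cell's pair $(x,u_i)$ be uniform on its range. By Theorem 1, the outputs of the circuit then have the law of $s(\varphi_t\eta)$, $t\ge0$, under $\mathbb Q$.

For fixed $\eta$, the flow $\Psi_t$ is a translation inside each box of constant labels. Crossing a face normal to axis $i$ multiplies volume by $r_i(s^i)/r_i(s)$, which equals $w(s)/w(s^i)$ by (7). Paths that meet two faces at once form a null set. Hence $\Psi_t$ preserves $W(D_\theta\eta)\,d\theta$. For bounded $g$ and a cube $\Lambda$ of side $L$, it follows that

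$$\int_\Lambda W(D_\theta\eta)\,g(\varphi_tD_\theta\eta)\,d\theta=\int_{\Psi_t\Lambda}W(D_\theta\eta)\,g(D_\theta\eta)\,d\theta.$$

The sets $\Lambda$ and $\Psi_t\Lambda$ differ by volume $O(L^{N-1})$. Average over $\mathbb P$, divide by $L^N$, and let $L\to\infty$. This shows that $\varphi_t$ preserves $\mathbb Q$.

*Step 2. Pinsker functions are periodic.* Let $\Pi$ be the Pinsker algebra of $\varphi_1$, and put $K=L^2(\Pi,\mathbb Q)$. This space is invariant under $U_tf=f\circ\varphi_t$ for every real $t$. We shall show that it contains only constants.

Let the current interval on axis $i$ extend from $-u_i$ to $v_i$. (From here on, $v_i$ denotes this remaining own time.) Let $\mathcal F^+$ be generated by $s$, $v$ and the lengths of all later intervals. Let $\mathcal F^-$ be generated by $s$, $u$ and the lengths of all earlier intervals.

Forward motion uses only the data in $\mathcal F^+$, and backward motion only the data in $\mathcal F^-$. Also $\theta_i\to\pm\infty$ as $t\to\pm\infty$. Therefore (R1) applies to $(\varphi_1,\mathcal F^+)$ and to $(\varphi_{-1},\mathcal F^-)$, and every $f\in K$ is measurable with respect to both algebras.

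Under $\mathbb Q$, the later lengths, the earlier lengths and the triple $(s,u,v)$ are independent. Since $f$ is $\mathcal F^-$-measurable, averaging over the later lengths leaves it unchanged. Since it is $\mathcal F^+$-measurable, that average depends only on $(s,v)$. Together with the symmetric argument, this gives

$$f=F_s(v)=G_s(u)\quad\text{almost surely}.$$

Each vector $\ell=u+v$ of period values has positive probability. Given $\ell$, the vector $v$ is uniform on $\prod_j(0,\ell_j)$, and $F_s(v)=G_s(\ell-v)$ almost everywhere there. Compare $\ell=b$ with the vector obtained by replacing $b_i$ with $a_i$. The comparison shows that $F_s$ is unchanged when $v_i\in(0,a_i)$ is increased by $\delta_i$.

Thus $F_s$, defined on $\prod_j(0,b_j)$, is the restriction of a function on the torus $\mathbb T=\prod_j\mathbb R/\delta_j\mathbb Z$. The density of $(s,v)$ is bounded above and below on this box. So $f\mapsto(F_s)$ identifies $K$, with an equivalent norm, with a closed subspace of $\bigoplus_sL^2(\mathbb T)$.

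*Step 3. $K$ is spanned by eigenfunctions.* Take $t>0$ so small that $r_j(s)t<a_j$ for all $j$ and $s$. On the box $r_j(s)t<v_j<b_j$, no cell toggles within time $t$. There $U_tf$ equals $F_s(v-r(s)t)$.

The sides of this box exceed $\delta_j$, and $U_tf\in K$ is also periodic. The equality therefore holds on all of $\mathbb T$. By the group property, $U_t$ acts on $K$ by these torus translations for all $t$.

The translations have pure point spectrum. Their eigenprojections are weighted time averages, and so preserve the closed invariant subspace $K$. Hence $K$ is spanned by eigenfunctions.

*Step 4. Matching at a toggle.* Write $\mathrm e(z)=\exp(2\pi\mathrm iz)$, and let $f\in K$ satisfy $U_tf=\mathrm e(-\nu t)f$. By Step 3,

$$F_s(v)=\sum_{\kappa\cdot r(s)=\nu}c(s,\kappa)\,\mathrm e(\kappa\cdot v),\qquad \kappa_j\in\delta_j^{-1}\mathbb Z. \tag{9}$$

Fix $i$, and write $v=(v_i,\zeta)$, where $\zeta$ collects the other coordinates. The constraint in (9) determines $\kappa_i$ from the other components of $\kappa$. So for *every* fixed $v_i$, the series defines an $L^2$ function of $\zeta$. These slices satisfy

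$$F_s(v+r(s)t)=\mathrm e(\nu t)F_s(v). \tag{10}$$

Let $R$ be the largest speed, and choose $t>0$ with $2Rt<\min_ja_j$. Consider paths on which cell $i$ toggles at a time $t_1\in(0,t)$ and begins a period $\ell\in\{a_i,b_i\}$. Require the other remaining times at that instant to satisfy $Rt<\zeta_j<b_j-Rt$. No other toggle then occurs in $[0,t]$.

For each of the two values of $\ell$, the variables $(t_1,\zeta)$ have positive density on this range. For almost all of them, the eigenvalue equation reads

$$F_{s^i}\big((\ell,\zeta)-(t-t_1)r(s^i)\big)=\mathrm e(-\nu t)\,F_s\big((0,\zeta)+t_1r(s)\big).$$

Apply (10) to both sides and cancel $\mathrm e(-\nu(t-t_1))$. The result is

$$F_{s^i}(\ell,\zeta)=F_s(0,\zeta),\qquad \ell\in\{a_i,b_i\}. \tag{11}$$

The range of each $\zeta_j$ is longer than $\delta_j$, so (11) holds for almost all $\zeta$.

*Step 5. Only constants remain.* Suppose $c(s,\kappa)\ne0$, and compare Fourier coefficients in (11). There is a unique mode $\kappa'$ of $F_{s^i}$ that agrees with $\kappa$ outside component $i$, and

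$$c(s^i,\kappa')\,\mathrm e(\kappa_i'\ell)=c(s,\kappa).$$

Exchanging $s$ and $s^i$ gives

$$c(s,\kappa)\,\mathrm e(\kappa_i\ell)=c(s^i,\kappa').$$

Hence $(\kappa_i+\kappa_i')\ell$ is an integer for both $\ell=a_i$ and $\ell=b_i$. Since $a_i/b_i$ is irrational, $\kappa_i'=-\kappa_i$. In words, toggling cell $i$ carries a nonzero mode to a nonzero mode with the sign of $\kappa_i$ reversed.

Toggle, one at a time, all cells with $\kappa_i<0$, and call the resulting configuration $s'$. Starting again from $s$, toggle all cells with $\kappa_i>0$ to reach $s''$. The constraint in (9) gives

$$\nu=\sum_i|\kappa_i|\,r_i(s')=-\sum_i|\kappa_i|\,r_i(s'').$$

All speeds are positive, so $\kappa=0$ and $\nu=0$. Equation (11) now gives $c(s,0)=c(s^i,0)$ for all $s$ and $i$. Thus $f$ is constant, and by Step 3, $\Pi$ is trivial.

*Step 6. The assertions.* By (R2), $\varphi_1$ is mixing. The whole flow is mixing because $\{U_tg:0\le t\le1\}$ is compact in $L^2$ for each $g$. Spectral measures of the flow, reduced modulo 1, are those of $\varphi_1$. For functions of zero mean they are therefore absolutely continuous. This proves (c).

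The ergodic theorem gives (a). An initial distribution with a density corresponds to a law absolutely continuous with respect to $\mathbb Q$, so mixing gives (b).

For (d), perturb only the variable $x$ of cell $i$. Periods depend on $x$ only through the winners, so an infinitesimal perturbation moves no toggle time. By (4), it grows by the factor $1/p_k$ in each cycle won by channel $k$. Part (a) gives $\theta_i(t)/t\to\langle r_i\rangle_w$, so the cell completes $\langle r_i\rangle_w/m_i$ cycles per unit time. This yields the stated exponents in $N$ independent directions.

Finally, suppose all periods of cell $i$ are multiples of $d$ and all speeds equal 1. Then $\mathrm e(u_i/d)$ is determined by the past output and is periodic in time, so $s(t)$ is not mixing. ∎

## IV. CONCLUSIONS

The circuit makes optical control of jitter exact. Its chaos persists for all component values and light levels, and its period distribution, Lyapunov exponent and spectrum are known in closed form. Balanced networks of any size converge to the prescribed distribution, however strong the coupling, and their outputs have no spectral lines at nonzero frequency. The condition on the periods cannot be dropped if this mixing is to hold for every balanced coupling.

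The cell needs more parts than the circuit of [1], and it has not been built. Leakage, switching delays and noise lie outside the model. A practical cell would also need a restart whenever noise pushes $x$ out of the simplex. Theorem 2 gives no convergence rate, and it does not settle the ergodicity of the strictly jitter-free Boltzmann machine.
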